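# Contact non-squeezing by a linking argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Eliashberg–Kim–Polterovich non-squeezing theorem in $\mathbb R^{2n}\times S^1$. It covers all compactly supported contactomorphisms and allows a cylinder as target. The proof studies one explicit function on a space of trigonometric polynomials, and its only topological input is that a sphere is not contractible. With textbook topology added, the same method proves the theorem on the room needed for squeezing and the Chiu–Fraser theorem.

## 1. Introduction

Let $n\ge1$, $S^1=\mathbb R/\mathbb Z$ and $V=\mathbb C^n\times S^1$, with coordinates $(u,\theta)$ and contact form
$$\alpha=d\theta-\tfrac12\langle iu,du\rangle ,$$
where $\langle\cdot,\cdot\rangle$ is the real inner product. The substitution $u=y+ix$, $\theta=z-\frac12x\cdot y$ turns $\alpha$ into $dz-y\,dx$. Put $\rho=\pi|u|^2$ and $\rho_1=\pi|u_1|^2$, and define subsets of $V$ by
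$$B(R)=\{\rho<R\},\qquad \bar B(R)=\{\rho\le R\},\qquad Z(R)=\{\rho_1<R\}.$$
Let $\mathcal G$ be the group of all compactly supported contactomorphisms of $V$.

**Theorem A** (Eliashberg–Kim–Polterovich). *Let $R_2\le k\le R_1$ for an integer $k\ge1$. No $\psi\in\mathcal G$ maps $\bar B(R_1)$ into $Z(R_2)$. In particular, none maps it into $B(R_2)$.*

Sections 2 and 3 contain the whole proof. Section 4 proves two companion results by the same method.

**Theorem B** (Eliashberg–Kim–Polterovich). *Let $R_2\le k/l\le R_1<R_3\le k/(l-1)$ for integers $k,l\ge1$. No $\psi\in\mathcal G$ with $\psi(B(R_3))=B(R_3)$ maps $\bar B(R_1)$ into $B(R_2)$.*

**Theorem C** (Chiu, Fraser). *If $R_0\ge1$, no $\psi\in\mathcal G$ maps $\bar B(R_0)$ into $B(R_0)$.*

The corresponding statements about squeezing by contact isotopies follow by isotopy extension.

### Previous proofs

Theorems A and B were proved in [EKP, Theorems 1.2 and 1.5] using contact homology. Sandon [San] reproved them with generating functions, for $\psi$ contact isotopic to the identity. Floer-theoretic proofs of non-squeezing were given by Albers and Merry [AM] and by Cant and Uljarević [CU]. Theorem C was proved with microlocal sheaves by Chiu [Chi] and with equivariant contact homology by Fraser [Fra]. Fraser, Sandon and Zhang [FSZ] reproved it with equivariant generating function homology. The proofs in [Chi] and [FSZ] treat contact isotopies. See [Ulj] for a survey.

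The most elementary earlier proof of Theorem A that I know is Sandon's. It uses:

- the Chaperon–Chekanov existence theorem for generating functions;
- the Viterbo–Théret uniqueness theorem;
- the product inequality, duality and monotonicity for Viterbo's spectral invariants;
- the value of the Viterbo capacity of a ball.

### What is new

The theorems are known, and the contribution is the proof. For Theorem A it uses none of the results just listed, and it constructs no capacity or homology theory. It needs only ordinary differential equations, compactness of bounded sequences in $W^{1,2}([0,1])$, and the non-contractibility of spheres.

The idea is to lift a loop in $\mathbb C^n$ to $V$ by solving a scalar differential equation, and to measure how far the lift rises. This gives an explicit function whose integer levels can be followed along a contact isotopy. One such level contains a sphere that links a linear subspace, and a squeezing would unlink it.

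Lemma 1 removes the assumption that $\psi$ is isotopic to the identity. It is a standard commutator trick. It shows that squeezing and "coarse" squeezing of bounded domains are equivalent, a point left open in a footnote of [FSZ].

Several ideas are borrowed. Defining an action by a differential equation is Herglotz's variational principle [Her]. Fourier truncation and linking go back to Rabinowitz [Rab], and the argument is modelled on the Ekeland–Hofer proof of Gromov's theorem [EH]. The invariance of orbits of integer action is the key observation of [San], and is reproved here. The comparison of three domains for Theorem B follows [EKP], and the use of a cyclic group of prime order for Theorem C follows [Chi, Fra].

## 2. The action

Throughout, $k$ is a positive integer. A *contact isotopy* is a smooth path $\psi_s\in\mathcal G$, $s\in[0,1]$, with $\psi_0=\mathrm{id}$ and supports in a fixed compact set.

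**Lemma 1.** *For $\psi\in\mathcal G$ and a compact set $\Omega\subset V$, there is a contact isotopy with $\psi_1=\psi$ on $\Omega$.*

*Proof.* For $\zeta\in\mathbb C^n$, the map $T_\zeta(u,\theta)=(u+\zeta,\ \theta+\frac12\langle i\zeta,u\rangle)$ preserves $\alpha$. Put $\psi_s=\psi\circ T_{s\zeta}\psi^{-1}T_{s\zeta}^{-1}$. For large $|\zeta|$, the support of $T_\zeta\psi^{-1}T_\zeta^{-1}$ misses $\Omega$. ∎

Every $\psi\in\mathcal G$ satisfies $\psi^*\alpha=e^g\alpha$ with $g$ compactly supported. For a smooth function $H:V\to\mathbb R$ and a path $\Gamma$ in $V$, put
$$\psi_*H=(e^gH)\circ\psi^{-1},\qquad D_H(\Gamma)=\alpha(\dot\Gamma)+H(\Gamma).$$
Then
$$D_{\psi_*H}(\psi\circ\Gamma)=e^{g(\Gamma)}D_H(\Gamma).\tag{1}$$

Let $\gamma:[0,1]\to\mathbb C^n$ be smooth with $\gamma(0)=\gamma(1)$, and write $\gamma=\sum_j\gamma_je^{2\pi ijt}$. A *lift* of $\gamma$ is a path $\Gamma=(\gamma,\theta)$ with $D_H(\Gamma)=0$, that is,
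$$\dot\theta=\tfrac12\langle i\gamma,\dot\gamma\rangle-H(\gamma,\theta).$$
There is exactly one lift for each initial value $\theta(0)\in S^1$. Its *action* is
$$S_H=\int_0^1\dot\theta\,dt=\pi\sum_j j|\gamma_j|^2-\int_0^1H(\Gamma)\,dt.\tag{2}$$

### First variation

Describe a variation $\delta\Gamma$ by $v=\delta\gamma$ and $\eta=\alpha(\delta\Gamma)=\delta\theta-\frac12\langle i\gamma,v\rangle$. Differentiation gives $\delta(\alpha(\dot\Gamma))=\dot\eta+\langle i\dot\gamma,v\rangle$, and hence
$$\delta D_H=\dot\eta+(\partial_\theta H)\eta-\langle r,v\rangle,\qquad r:=-i\dot\gamma-\nabla_uH-\tfrac12(\partial_\theta H)\,i\gamma.\tag{3}$$
Introduce the integrating factor $w(t)=\exp\big(-\int_t^1\partial_\theta H(\Gamma)\big)$. For a variation through lifts, (3) gives $\frac{d}{dt}(w\eta)=w\langle r,v\rangle$. Since $\gamma$ and $v$ are closed, $\delta S_H=\eta(1)-\eta(0)$. Therefore
$$\delta S_H=(w(0)-1)\,\eta(0)+\int_0^1w\langle r,v\rangle\,dt.\tag{4}$$
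If instead $H=H_s$ varies while $\gamma$ and $\theta(0)$ stay fixed, the same computation gives
$$\partial_sS_{H_s}=-\int_0^1w\,(\partial_sH_s)(\Gamma)\,dt.\tag{5}$$

An *orbit* of $H$ is a lift with $r=0$ and $w(0)=1$. The equations $r=0$ and $D_H(\Gamma)=0$ together form an autonomous first-order differential equation for $\Gamma$.

**Lemma 2.** *Let $\psi_s$ be a contact isotopy. If $H$ has no orbit of action $k$, then neither has any $\psi_{s*}H$.*

*Proof.* Because $k$ is an integer, an orbit of action $k$ closes up in $V$. It is then a smooth loop winding $k$ times around $S^1$.

A smooth loop $\Gamma$ with $D_H(\Gamma)=0$ is an orbit if and only if some smooth, positive, 1-periodic function $p$ satisfies $\int_0^1p\,\delta D_H\,dt=0$ for all periodic variations. Indeed, by (3) and integration by parts, this condition says that $r=0$ and $\dot p=(\partial_\theta H)p$. The last equation has a positive periodic solution exactly when $w(0)=1$.

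By (1), the condition holds for $(H,\Gamma,p)$ if and only if it holds for $(\psi_*H,\ \psi\circ\Gamma,\ e^{-g(\Gamma)}p)$. Finally, $\psi_s$ preserves winding numbers. ∎

### Restriction to trigonometric polynomials

Let $E$ be the space of loops $\sum_{|j|\le N}\gamma_je^{2\pi ijt}$. From now on we regard $S_H$ as a smooth function of
$$(\gamma,\theta(0))\in M:=E\times S^1.$$
Give $M$ the Riemannian metric $\|v\|^2+\eta(0)^2$, where $\|\cdot\|$ is the $L^2$ norm. This metric is complete, since the projection $M\to E$ is proper and does not increase lengths.

A smooth family $H_s$, $s\in[0,1]$, is *admissible* if $H_s=a\rho+h_s$, where $a\in\mathbb R\setminus\mathbb Z$ is fixed and each $h_s$ is constant outside a fixed compact set. A single function is admissible if the constant family is. We write $S_s=S_{H_s}$.

**Lemma 3.** *Let $H_s$ be admissible.*

*(a) There are $c,C>0$, independent of $N$ and $s$, such that $|\partial_sS_s|\le C$ and $|\nabla S_s|\ge c\|\gamma\|_{W^{1,2}}-C$.*

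*(b) Take any sequence of critical points of functions $S_{s_\nu}$, with $N_\nu\to\infty$. A subsequence of their lifts converges uniformly to an orbit of some $H_s$, and the actions converge to its action.*

*Proof.* (a) The functions $w$, $1/w$ and $\partial_sH_s$ are uniformly bounded, so (5) gives the first estimate.

Let $L\gamma=-i\dot\gamma-2\pi a\gamma$. This operator multiplies $\gamma_j$ by $2\pi(j-a)$. It therefore preserves $E$, and $\|L\gamma\|\ge c_1\|\gamma\|_{W^{1,2}}$ because $a\notin\mathbb Z$. The difference $r-L\gamma$ is uniformly bounded, since $dh_s$ has compact support. Apply (4) to the tangent vector with $v=L\gamma$ and $\eta(0)=0$. This gives
$$|\nabla S_s|\,\|L\gamma\|\ \ge\ \int_0^1w\langle r,L\gamma\rangle\,dt\ \ge\ c_2\|L\gamma\|^2-C\|L\gamma\|,$$
and the second estimate follows.

(b) By (a), the loops $\gamma$ are bounded in $W^{1,2}$. By the lift equation, so are the functions $\theta$, taken real-valued with $\theta(0)\in[0,1]$. Pass to a subsequence along which $s_\nu$ converges and the lifts converge both uniformly and weakly in $W^{1,2}$. The actions $\theta(1)-\theta(0)$ then converge, and the factors $w$ converge uniformly. The expressions $D_H$ and $r$ are affine in the velocity, so they converge weakly in $L^2$.

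By (4), the limit satisfies $D_{H_s}=0$, $w(0)=1$, and $\int w\langle r,v\rangle\,dt=0$ for every trigonometric polynomial $v$. Hence $r=0$. The limit solves the differential equation for orbits, so it is smooth and is an orbit. ∎

**Lemma 4.** *Let $H_s$ be admissible. Fix $N$, and suppose that $k$ is not a critical value of any $S_s$. Then there is an isotopy $\Phi_s$ of $M$, starting at the identity, that takes $\{S_0=k\}$ onto $\{S_s=k\}$ and $\{S_0\ge k\}$ onto $\{S_s\ge k\}$.*

*If no $H_s$ has an orbit of action $k$, the hypothesis holds for all large $N$.*

*Proof.* By Lemma 3(a) and compactness, there is $\varepsilon>0$ such that $|\nabla S_s|\ge\varepsilon$ wherever $|S_s-k|\le\varepsilon$. Take a cutoff function $\kappa$ supported in $(k-\varepsilon,k+\varepsilon)$ and equal to $1$ near $k$. The vector field
$$X_s=-\kappa(S_s)\,\partial_sS_s\,\frac{\nabla S_s}{|\nabla S_s|^2}$$
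is bounded, so its flow $\Phi_s$ exists for $s\in[0,1]$. Along a trajectory, the derivative of $S_s$ is $(1-\kappa(S_s))\,\partial_sS_s$, which vanishes when $S_s$ is near $k$. Thus a trajectory either stays at level $k$ or never meets it.

The last assertion follows from Lemma 3(b). ∎

## 3. The linking argument

For an integer $0\le m<N$, let $E_{>m}\subset E$ consist of the loops having only frequencies $j>m$. Let $\Sigma_m$ be its unit sphere and $P_m:M\to E_{>m}$ the projection. Theorem A needs only $m=0$.

An *$m$-linking sphere* is a continuous map $\sigma:\Sigma_m\to M$ such that $P_m\sigma$ is nowhere zero and is homotopic to the inclusion within $E_{>m}\setminus\{0\}$. This property persists under deformations that avoid $\{P_m=0\}$. To check that they do, we use the implication
$$H>m\rho-k\ \text{ on }V\quad\Longrightarrow\quad P_m\ne0\ \text{ on }\{S_H\ge k\}.\tag{6}$$
Indeed, where $P_m=0$, formula (2) gives $S_H<\pi\sum_{j\le m}(j-m)|\gamma_j|^2+k\le k$.

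For a radial function $H=f(\rho)$ we have $w=1$, and the equation $r=0$ reads $\dot\gamma=2\pi if'(\rho)\gamma$. So $\rho$ is constant along each orbit, and
$$\text{an orbit has }\gamma=0\text{ or }f'(\rho)\in\mathbb Z,\quad\text{and its action is }\rho f'(\rho)-f(\rho).\tag{7}$$

**Lemma 5.** *Let $H=f(\rho)$ be admissible, with $f$ convex. Suppose that $f$ is affine on $[0,R]$ with slope $b\in(m,m+1)$, and that*
$$-f(0)<k<(m+1)R-f(R).$$
*Then $H$ has no orbit of action $k$, and for all large $N$:*

*(i) every critical point with $S_H\le k$ has $\gamma=0$;*

*(ii) the level $\{S_H=k\}$ contains an $m$-linking sphere.*

*Proof.* Orbits with $\gamma=0$ have action $-f(0)<k$. Any other orbit has $f'(\rho)=j\ge m+1$. By convexity, its action is $j\rho-f(\rho)\ge jR-f(R)>k$.

(i) By Lemma 3(b), for large $N$ every critical point with $S_H\le k$ has its loop inside $\{\rho<R\}$. On the open set of such loops,
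$$S_H=Q(\gamma)-f(0),\qquad Q(\gamma)=\pi\sum_j(j-b)|\gamma_j|^2.$$
The quadratic form $Q$ is nondegenerate, so $\gamma=0$.

(ii) Fix such an $N$. Choose $0<\delta<k+f(0)$ so small that all loops in the ellipsoid $\{\gamma\in E_{>m}:Q(\gamma)=\delta\}$ lie inside $\{\rho<R\}$. Parametrize this ellipsoid radially by $\Sigma_m$, with any continuous choice of $\theta(0)$. This gives an $m$-linking sphere in the level $k$ of $S_{H-\mu}=S_H+\mu$, for $\mu=k+f(0)-\delta$.

Now decrease $\mu$ to $0$. By (i), $k$ remains a regular value, so Lemma 4 carries the sphere into $\{S_H=k\}$. Throughout the deformation, convexity gives $H-\mu\ge b\rho-k+\delta>m\rho-k$. By (6), the sphere remains $m$-linking. ∎

Given $0<R<R'$, let $\chi=\chi_{R,R'}$ denote a smooth convex function that vanishes on $[0,R]$ and has slope $1$ on $[R',\infty)$. On $[R',\infty)$, the ratio $\chi(\rho)/\rho$ has a positive lower bound.

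**Proof of Theorem A.** Suppose that $\psi(\bar B(k))\subset Z(k)$. By Lemma 1, we may assume that $\psi=\psi_1$ for a contact isotopy $\psi_s$. By compactness, there are $k<R<R'$ with $\psi(\bar B(R'))\subset Z(k)$. Choose $0<b<1-k/R$ and a non-integer $a>1$, and put
$$H=b\rho+(a-b)\chi(\rho),\qquad H_s=\psi_{s*}H.$$
This family is admissible. For large $a$,
$$H_s\ge0\ \text{ for all }s,\qquad H_1>\rho_1-k.\tag{8}$$
The first inequality is clear. The second holds on $\psi(\bar B(R'))$, where its right side is negative. It holds elsewhere as soon as $H\ge e^{-g}\,\rho_1\circ\psi$ on $\{\rho\ge R'\}$. This is true for large $a$, because $e^{-g}\,\rho_1\circ\psi$ is at most a constant times $\rho$ on that set.

Take $N$ large. By Lemma 5 with $m=0$, the function $H$ has no orbit of action $k$, and $\{S_0=k\}$ contains a $0$-linking sphere. Lemmas 2 and 4 carry this sphere through the levels $\{S_s=k\}$. By (6) and (8), it remains $0$-linking. We obtain a $0$-linking sphere $\sigma$ in $\{S_1=k\}$.

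The self-map $P_0\sigma/\|P_0\sigma\|$ of $\Sigma_0$ is homotopic to the identity. Since a sphere is not contractible, this map is onto. Hence some point of $\{S_1=k\}$ has a loop of the form
$$\gamma(t)=\sum_{j\le0}\gamma_je^{2\pi ijt}+(\lambda,0,\dots,0)\,e^{2\pi it},\qquad\lambda>0.$$
For this loop,
$$\pi\sum_jj|\gamma_j|^2\ \le\ \pi\lambda^2\ \le\ \int_0^1\rho_1(\gamma)\,dt.$$
By (2) and (8),
$$k=S_1<\pi\sum_jj|\gamma_j|^2-\int_0^1\rho_1(\gamma)\,dt+k\le k,$$
a contradiction. ∎

## 4. The companion theorems

This section uses two standard topological facts, neither of which was needed above.

**Morse theory** [Pal]. Let $F$ be a smooth function on a Euclidean space $E$, with $|\nabla F|\to\infty$ at infinity. Suppose that $\{F\ge c\}$ contains exactly one critical point, which is nondegenerate of index $d$ and has value greater than $c$. Then the homology of the pair $(E,\{F\le c\})$ is $\mathbb Z$ in degree $d$ and zero otherwise.

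**Degree congruence** (see [tD, §8.4]). Let a group $G$ of prime order $k$ act unitarily on the unit sphere $\Sigma$ of a finite-dimensional complex vector space, with nonempty fixed sphere $\Sigma^G$. Every equivariant map $F:\Sigma\to\Sigma$ satisfies $\deg F\equiv\deg(F|_{\Sigma^G})\pmod k$.

Write $W(H)=\{S_H\ge k\}\subset M$ and $d_m=\dim_{\mathbb R}E_{>m}=2n(N-m)$.

**Lemma 6.** *Suppose that $0<R<R'$ and $mR'<k<(m+1)R$. Let $K=a\chi_{R,R'}(\rho)$, where $a>m+1$ is not an integer. Then $K$ has no orbit of action $k$. For large $N$, the level $\{S_K=k\}$ contains an $m$-linking sphere, and $W(K)$ has no homology in degrees above $d_m$.*

*Proof.* Choose $b$ with $m<b<k/R$. Consider the admissible family of convex functions
$$f_\beta(\rho)=\beta(\rho-R)+(a-\beta)\chi(\rho),\qquad 0\le\beta\le b.$$
Here $f_0(\rho)=K$, and $f_b$ satisfies the hypotheses of Lemma 5.

We check with (7) that no member has an orbit of action $k$. Orbits with $\rho\le R$ have action $\beta R<k$, and there are none with $\rho\ge R'$. An orbit with $R<\rho<R'$ and slope $j$ satisfies $0\le f_\beta(\rho)\le j(\rho-R)$. Its action thus lies in $[jR,jR']$, and no such interval contains $k$.

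Moreover, $f_\beta>m\rho-k$. On $[0,R]$ both sides are affine, and the inequality holds at the endpoints. On $[R,R']$ we have $f_\beta\ge0>m\rho-k$. Beyond $R'$, the slope of $f_\beta$ exceeds $m$.

By Lemma 4 and (6), it now suffices to prove the last two assertions for $H=f_b(\rho)$. Lemma 5(ii) supplies the sphere. The function $S_H$ does not depend on $\theta(0)$, so we may view it as a function on $E$. By Lemmas 3(a) and 5(i), the Morse theory statement applies to $-S_H$ with $c=-k$, and the index at the origin is $d_m$. Hence $\{S_H\ge k\}\subset E$ has the homology of a sphere of dimension $d_m-1$. The set $W(H)$ is its product with $S^1$. ∎

**Proof of Theorem B.** For $l=1$ the statement follows from Theorem A, so let $l\ge2$. Suppose that $\psi$ exists, and put $R_0=k/l$ and $\phi=\psi^{-1}$. Then
$$\bar B(R_0)\subset\phi(B(R_0)),\qquad \phi(\bar B(R_0))\subset B\big(k/(l-1)\big).$$
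We use only these two inclusions. They depend only on the restriction of $\phi$ to $\bar B(R_0)$, so by Lemma 1 we may assume that $\phi$ is the end of a contact isotopy.

Choose $R_-<R_-'<R_0<R_+<R_+'$ so close to $R_0$ that
$$\bar B(R_+')\subset\phi(B(R_-)),\qquad (l-1)R_+'<k<(l+1)R_-.$$
Put $K_\pm=a_\pm\chi_{R_\pm,R_\pm'}(\rho)$ with non-integer slopes $a_\pm>l+1$. Lemma 6 applies to $K_-$ with $m=l$ and to $K_+$ with $m=l-1$. Let $H=\phi_*K_-$.

The function $(l-1)\rho-k$ is negative on $\phi(\bar B(R_-'))$. As in (8), we can therefore take $a_-$ so large that $H>(l-1)\rho-k$. The function $H$ vanishes on $\bar B(R_+')$ and is at most a constant times $\rho$ elsewhere. So we can then take $a_+$ so large that $K_+\ge H$. Formula (5), applied to the linear interpolation, gives $S_{K_+}\le S_H$. Together with (6), this yields
$$W(K_+)\subset W(H)\subset\{P_{l-1}\ne0\}.$$

Take $N$ large. The $(l-1)$-linking sphere in $W(K_+)$ represents a nonzero homology class of $W(H)$, since its image in $E_{>l-1}\setminus\{0\}$ is nonzero. The degree of this class is $d_{l-1}-1=d_l+2n-1>d_l$. But Lemmas 2 and 4 show that $W(H)$ is homeomorphic to $W(K_-)$, which has no homology in that degree. ∎

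**Proof of Theorem C.** Suppose that $\psi$ exists. By Lemma 1, assume that $\psi=\psi_1$ for a contact isotopy $\psi_s$. By compactness, $\psi(\bar B(R_1))\subset B(R_2)$ for some $0<R_2<R_0<R_1$.

Choose an irrational $R\in(R_0,R_1)$ and a prime $k$ with $k/R_2-k/R>1$. Put $m=\lfloor k/R\rfloor$. Then
$$m<k,\qquad (m+1)R_2<k,\qquad mR<k<(m+1)R,$$
where the first inequality uses $R>1$. Choose $R'\in(R,R_1)$ with $mR'<k$. Let $K$ be as in Lemma 6. As in (8), take its slope so large that
$$\psi_*K>(m+1)\rho-k.\tag{9}$$

Fix a large $N>k$. We carry the small ellipsoid of Lemma 5 successively through the three families $f_b(\rho)-\mu$, $f_\beta(\rho)$ and $\psi_{s*}K$. Each satisfies the hypothesis of Lemma 4. We first show that this can be done equivariantly for $G=\mathbb Z/k$.

For each family, consider the manifold $Y=\{(s,x):S_s(x)=k\}$. The lifts corresponding to its points are closed loops in $V$, so $G$ acts smoothly on $Y$ by $\Gamma(t)\mapsto\Gamma(t+1/k)$. This action preserves $s$ and covers the unitary action $\gamma_j\mapsto e^{2\pi ij/k}\gamma_j$ on $E$. The vector field $\partial_s+X_s$ from Lemma 4 is tangent to $Y$. Its average over $G$ still has $s$-component $1$ and bounded $E$-component. Since $Y$ is closed in $[0,1]\times E\times S^1$, the averaged flow carries the levels equivariantly over the whole interval.

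On the initial ellipsoid, choose $\theta(0)$ by requiring $\int_0^1(\theta(t)-kt)\,dt\in\mathbb Z$. The initial Hamiltonian is radial, so changing $\theta(0)$ only translates the lift. The requirement therefore determines $\theta(0)\in S^1$ uniquely and continuously. It is preserved by the shift $t\mapsto t+1/k$, so the initial sphere is equivariant.

Along the third family we thus obtain equivariant maps
$$\sigma_s:\Sigma_m\to\{S_{\psi_{s*}K}=k\}.$$
Since (6) applies along the first two families, $P_m\sigma_0$ is equivariantly homotopic to the inclusion within $E_{>m}\setminus\{0\}$.

By (9) and (6), $P_{m+1}\sigma_1$ is nowhere zero. Hence $F=P_m\sigma_1/\|P_m\sigma_1\|$ is a well-defined equivariant self-map of $\Sigma_m$. It misses the loops of pure frequency $m+1$, so $\deg F=0$.

If $x\in\Sigma_m$ is fixed by $G$, the loop of $\sigma_s(x)$ has only frequencies divisible by $k$. Since $m<k$, we get $P_m\sigma_s(x)=P_0\sigma_s(x)$. This is nonzero by (6), because $\psi_{s*}K\ge0$. The restriction of $F$ to the fixed sphere is therefore homotopic to the identity and has degree $1$. This contradicts the degree congruence. ∎

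## References

[AM] P. Albers and W. J. Merry, *Orderability, contact non-squeezing, and Rabinowitz Floer homology*, J. Symplectic Geom. 16 (2018).

[CU] D. Cant and I. Uljarević, *Selective Floer cohomology for contact vector fields*, arXiv:2405.05443.

[Chi] S.-F. Chiu, *Nonsqueezing property of contact balls*, Duke Math. J. 166 (2017); arXiv:1405.1178.

[tD] T. tom Dieck, *Transformation Groups and Representation Theory*, Lecture Notes in Math. 766, Springer, 1979.

[EH] I. Ekeland and H. Hofer, *Symplectic topology and Hamiltonian dynamics*, Math. Z. 200 (1989), 355–378.

[EKP] Y. Eliashberg, S. S. Kim and L. Polterovich, *Geometry of contact transformations and domains: orderability versus squeezing*, Geom. Topol. 10 (2006), 1635–1747.

[Fra] M. Fraser, *Contact non-squeezing at large scale in $\mathbb R^{2n}\times S^1$*, Internat. J. Math. 27 (2016); arXiv:1512.08838.

[FSZ] M. Fraser, S. Sandon and B. Zhang, *Contact non-squeezing at large scale via generating functions*, J. Fixed Point Theory Appl. 27 (2025); arXiv:2310.11993.

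[Her] G. Herglotz, *Berührungstransformationen*, lectures at the University of Göttingen, 1930.

[Pal] R. S. Palais, *Morse theory on Hilbert manifolds*, Topology 2 (1963), 299–340.

[Rab] P. H. Rabinowitz, *Periodic solutions of Hamiltonian systems*, Comm. Pure Appl. Math. 31 (1978), 157–184.

[San] S. Sandon, *Contact homology, capacity and non-squeezing in $\mathbb R^{2n}\times S^1$ via generating functions*, Ann. Inst. Fourier 61 (2011), 145–185; arXiv:0901.3112.

[Ulj] I. Uljarević, *A survey on orderability and contact non-squeezing*, arXiv:2504.12061.
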